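# Existence and Horizon Structure of Odd-dimensional Extremal Charged Black Holes with Equal Angular Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rotating black holes with equal angular momenta in Einstein-Maxwell gravity in every odd dimension $D\ge5$. By minimizing the mass, we prove that an asymptotically flat extremal black hole exists for every nonzero angular momentum $J$ and charge $Q$. For small charge we construct an exact family through the extremal Myers-Perry solution and find its near-horizon exponents in closed form. The leading exponent is below one, is generically irrational and has nonzero amplitude, so tidal forces diverge on the horizon. The mass of this family is a convergent series in $Q^2$, which we compute through order $Q^6$ for all odd $D$.

## 1 Introduction

The Kerr-Newman black hole has no known closed-form counterpart in higher-dimensional Einstein-Maxwell (EM) gravity. Only its static and its neutral limits are explicit, the latter being the Myers-Perry (MP) solution [2]. The problem is simplest in odd dimensions with equal angular momenta, where the field equations become ordinary differential equations. These have been solved numerically [3]. They have also been solved perturbatively in the charge, to fourth order in $D=5$ [4] and, at extremality, to third order in general odd $D$ [5].

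The extremal case is delicate. Its near-horizon geometries form two explicit branches [6,7], but numerical solutions in $D=5,7,9$ realize only part of each [6]. A horizon geometry therefore does not guarantee a black hole. To our knowledge the global solutions have so far been obtained only numerically or as formal series; see [8] for a recent account in $D=5$.

Extremal horizons are also commonly approached with non-integer powers of the radius [9,10]. Such powers were noticed for the present solutions in [6]. Horowitz and Santos [11] showed, partly numerically, that in $D=5$ the extremal limit is singular unless the charge or the rotation vanishes.

Mao and Lü [1] examined this issue in an expansion in small charge. At order $Q^4$ in $D=7$ they found the irrational exponent $\Delta_+=(\sqrt{21}-3)/2$ and integrated the perturbation numerically to flat infinity. From the numerical data they conjectured the exact $Q^4$ term of the mass.

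In this paper we treat the nonlinear equations analytically, in all odd $D\ge 5$, and establish three results.

* **(A)** For every $J\neq0$ and $Q\neq0$ there is an asymptotically flat extremal black hole. No black hole within the same ansatz and with the same charges, extremal or not, is lighter.
* **(B)** For sufficiently small $Q$ there is a locally unique family of exact extremal solutions through the MP black hole. Its exponents are given by (17). For $Q\ne0$ its horizon is a parallelly propagated curvature singularity.
* **(C)** The mass of this family is analytic in $Q^2$ and is given through order $Q^6$ by (26).

Result (A) removes the restriction to small charge, the truncation in $Q$ and the reliance on numerics. Result (C) proves the mass formula conjectured in [1] and supplies the next order in every odd dimension.

Section 2 sets up the equations and boundary conditions. Sections 3, 4 and 5 establish (A), (B) and (C), and Section 6 concludes. The evaluation of the mass is in Appendix A.

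## 2 Ansatz

### 2.1 Equations of motion

The Lagrangian is $\sqrt{-g}\,(R-\frac14F^2)$. We write
$$D=2n+1,\qquad m=n-1,\qquad d=D-2=2m+1,$$
and take
$$\mathrm ds^2=-N^2\mathrm dt^2+\mathrm d\ell^2+a^2(\sigma+\omega\,\mathrm dt)^2+b^2\mathrm ds^2_{\mathbb{CP}^m},\qquad A=\Psi\,\mathrm dt+\phi\,\sigma. \tag{1}$$
Here $\sigma^2+\mathrm ds^2_{\mathbb{CP}^m}$ is the unit $S^d$, of volume $\Omega_d$. All functions depend on $\ell$, and a dot denotes $\mathrm d/\mathrm d\ell$. Define
$$a=re^{2mu},\quad b=re^{-u},\quad V=Nr^d,\quad \nu=\frac{\dot N}N,\quad \kappa=\frac{\dot\phi^2}{2a^2},\quad K=2md\,\dot u^2+\kappa .$$
Up to a total derivative, the reduced Lagrangian is
$$\mathcal L=V\Big[2d\nu\frac{\dot r}r+2md\frac{\dot r^2}{r^2}-K+\frac{a^2\dot\omega^2+(\dot\Psi-\omega\dot\phi)^2}{2N^2}+\frac{4mn}{b^2}-\frac{2m(a^2+\phi^2)}{b^4}\Big]. \tag{2}$$
The $\Psi$ and $\omega$ equations integrate to
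$$\dot\Psi-\omega\dot\phi=-\frac{qN}{r^d},\qquad \dot\omega=-\frac{(j-q\phi)N}{a^2r^d}. \tag{3}$$
The charges are $J=\Omega_dj/16\pi$ and $Q=\Omega_dq/16\pi$. By symmetry we may take $j>0$ and $q\ge0$. The effective potential is
$$U=\frac{4mn}{b^2}-\frac{2m(a^2+\phi^2)}{b^4}-U_Q-U_J,\qquad U_Q=\frac{q^2}{2r^{2d}},\qquad U_J=\frac{(j-q\phi)^2}{2a^2r^{2d}}. \tag{4}$$
With $\Box y=(V\dot y)^{\cdot}/V$ and $T=(2m\phi^2/b^4+\kappa-U_Q)/d$, the remaining equations are
$$\begin{aligned}
\Box\ln N&=U_J+U_Q+T, &\Box\ln a&=\frac{2ma^2}{b^4}-U_J-\kappa+T,\\
\Box\ln b&=\frac{2n}{b^2}-\frac{2(a^2+\phi^2)}{b^4}+T,\quad &\frac1V\Big(\frac{V\dot\phi}{a^2}\Big)^{\cdot}&=\frac{4m\phi}{b^4}-\frac{q(j-q\phi)}{a^2r^{2d}},
\end{aligned}\tag{5}$$
together with the constraint
$$\mathcal C\equiv2d\nu\,\dot r/r+2md\,\dot r^2/r^2-K-U=0. \tag{6}$$
Equations (5) form an analytic autonomous system for $\mathbf x=(a,b,\phi,\dot a,\dot b,\dot\phi,\nu)$. They imply that $\Box\ln r=U/d$ and that $V^2\mathcal C$ is constant.

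Combining $\Box\ln r=U/d$ with (6) gives $(\dot r/N)^{\cdot}=-rK/(Nd)\le0$. Hence $\dot r>0$ outside any asymptotically flat black hole, and $r$ can serve as the coordinate. With a prime for $\mathrm d/\mathrm dr$, set
$$z=(u,\phi),\quad G=r^{2m}\dot r^2,\quad E=\frac N{\dot r},\quad P(r,z)=\frac{r^dU}d,\quad k=r\Big(2mu'^2+\frac{\phi'^2}{2d\,a^2}\Big).$$
At fixed $j,q$ the Lagrangian becomes proportional to $E(P-G'-kG)$. Wherever $G>0$, the system (5)–(6) is therefore equivalent to
$$G'+kG=P,\qquad E'=kE,\qquad (EG\,k_{z'})'=E(G\,k_z-P_z). \tag{7}$$

### 2.2 Near-horizon geometries

A near-horizon geometry is an equilibrium of (5) with $\nu>0$. It has $U=U_u=U_\phi=0$ and $\nu=1/L$, where $L^{-2}=U_J+U_Q+T$. These equilibria were found in [6,7]. We rederive them for $q>0$ in the form needed below.

The potential is a concave quadratic in $\phi$, with
$$b^2\max_\phi U=4mn-y-\frac{mj^2}{r^{2d}y},\qquad y=\frac{2ma^2}{b^2}+b^2U_Q. \tag{8}$$
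In particular, $U<0$ for $r<r_*$, where $r_*^d=j/(2n\sqrt m)$. There are two ways for (8) to vanish together with its $u$-derivative.

On branch I, $r=r_*$ and $y=2mn$. This gives
$$a^2=\alpha b^2,\quad \phi^2=\beta b^2,\quad \alpha+\beta=n,\quad j=2n\sqrt{m\alpha}\,b^d,\quad q^2=4m\alpha\beta\, b^{4m}. \tag{9}$$

On branch II, $u$ is the unique critical point of the convex function $y(u)$, where $y\propto r^{-2md/n}$. The right side of (8) then increases from $-\infty$ to $4mn$ with $r$, so there is exactly one solution.

Let $M_0$ be the mass of the extremal MP black hole with the same $J$, and define
$$\epsilon=\frac{(D-2)\,Q^2}{2(D-3)M_0^2},\qquad M_0=\frac{nd\,\Omega_d}{16\pi}\Big(\frac j{2n\sqrt{mn}}\Big)^{2m/d}. \tag{10}$$
On branch I,
$$\epsilon=\frac\beta{nd}\Big(1-\frac\beta n\Big)^{1/d}. \tag{11}$$
This has its maximum $\epsilon_c=(2n)^{-2n/d}$ at $\alpha=\frac12$, where the branches cross. There are thus three equilibria for $0<\epsilon<\epsilon_c$ and one for $\epsilon\ge\epsilon_c$.

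By an *extremal black hole* we mean a solution that is smooth for all $\ell\in\mathbb R$, is asymptotically flat as $\ell\to\infty$, and tends to one of these equilibria as $\ell\to-\infty$.

For such a solution, $\rho=\int_{-\infty}^\ell N\,\mathrm d\ell$ is finite, $N/\rho\to1/L$, and $\omega=\omega_H+O(\rho)$. Setting $\mathrm dv=\mathrm dt+\mathrm d\rho/N^2$ and shifting the Hopf angle gives
$$\mathrm ds^2=-N^2\mathrm dv^2+2\,\mathrm dv\,\mathrm d\rho+a^2\big(\tilde\sigma+(\omega-\omega_H)\mathrm dv\big)^2+b^2\mathrm ds^2_{\mathbb{CP}^m}. \tag{12}$$
The metric extends continuously to $\rho=0$, which is a horizon of nonzero area and zero surface gravity.

### 2.3 Asymptotic behavior

We use the stable manifold theorem [15] in the following form. At a hyperbolic equilibrium of an analytic system, the stable and unstable manifolds are analytic and depend analytically on parameters. Solutions on them converge at any exponential rate below that of the slowest linear mode, uniformly for nearby complex values of the parameters.

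In the variables $(1/r,\ \dot r^2,\ u,\ ru',\ \phi/r,\ r(\phi/r)')$, equations (7) form an analytic autonomous system in $\ln r$. Flat space is a hyperbolic equilibrium. Its eigenvalues are $-1$ for $1/r$, $-2m$ for $\dot r^2$, $(2,-2n)$ for $u$, and $(1,-d)$ for $\phi/r$.

For given $j,q$, the solutions that approach flat space therefore form a three-parameter family. The charges source $u$ and $\phi/r$ only at orders $r^{-4m-2}$ and $r^{-4m-1}$. Normalizing $E(\infty)=1$, we obtain
$$G=r^{2m}-\mu+O(r^{-2}),\quad u=O(r^{-2n}),\quad \phi=O(r^{-2m}),\quad E=1+O(r^{-2d}). \tag{13}$$
These are the asymptotically flat solutions. Their mass is $M=(D-2)\Omega_d\,\mu/16\pi$.

## 3 Black holes with general charge

In this section $j,q>0$ are arbitrary. The characterization of an extremal black hole as a minimizer of the mass goes back to Dain's work on Kerr [12]. Functionals like the one below are familiar for static spherical solutions [13]. Here no candidate minimizer is known, so we must construct one, leaving its horizon radius free.

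### 3.1 The mass functional and its minimum

The function $4mne^{2u}-2me^{4nu}$ has a unique, nondegenerate maximum $2md$ at $u=0$. It follows that, for some $c>0$,
$$\hat P\equiv2mr^{2m-1}-P\ \ge\ c\,r^{2m-1}\big(\min(u^2,1)+e^{4u}\phi^2/r^2\big). \tag{14}$$

A trial configuration is a radius $r_0\ge0$ and a profile $z\in H^1_{\rm loc}(r_0,\infty)$ with $k$ integrable at infinity. Put $E=\exp(-\int_r^\infty k)$ for $r>r_0$ and $E=0$ otherwise. Define
$$\mu[r_0,z]=\int_0^\infty\big[2mr^{2m-1}(1-E)+\hat PE\big]\mathrm dr=\lim_{R\to\infty}\Big(R^{2m}-\int_{r_0}^RPE\,\mathrm dr\Big). \tag{15}$$
The first integrand is non-negative, and the functional is finite for $z=0$, $r_0>0$. On a black hole with horizon radius $r_0$ we have $(EG)'=PE$, with $EG=0$ at the horizon. So (15) equals its mass parameter $\mu$.

We now show that the infimum $\mu_{\min}$ is attained. Take a minimizing sequence, with values $\mu_i$. Each $E_i$ is nondecreasing and obeys $r^{2m}(1-E_i(r))\le\mu_i$. By Helly's theorem a subsequence converges pointwise to a nondecreasing function $E_\infty$, which tends to $1$ at infinity. Let $r_\infty=\inf\{r:E_\infty(r)>0\}$.

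For each $r>r_\infty$ the integrals $\int_r^\infty k_i$ are eventually bounded. By (14), each $u_i$ satisfies $|u_i|<1$ somewhere in a fixed distant interval. Hence $u_i$ is bounded in $H^1_{\rm loc}(r_\infty,\infty)$. Using (14) and the bound on $\int k_i$ again, so is $\phi_i$. A further subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ to a profile $z$.

Weak lower semicontinuity gives
$$\int_{r_1}^{r_2}k\le\ln\frac{E_\infty(r_2)}{E_\infty(r_1)},\qquad r_\infty<r_1<r_2 .$$
Let $E$ be built from $(r_\infty,z)$. The inequality says that $\lambda=E_\infty/E$ is nondecreasing on $(r_\infty,\infty)$. It also tends to $1$. Extended by zero, it therefore defines a probability measure $\mathrm d\lambda$ on $[r_\infty,\infty)$.

The integrand of (15) is non-negative and affine in $E$. Fatou's lemma and Tonelli's theorem then give
$$\mu_{\min}\ge\int_0^\infty\big[2mr^{2m-1}(1-\lambda E)+\hat P\lambda E\big]\mathrm dr=\int\mu[r_0,z]\,\mathrm d\lambda(r_0).$$
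Every $\mu[r_0,z]$ is at least $\mu_{\min}$, so some $(r_0,z)$ is a minimizer.

For this minimizer consider
$$H(r)=\int_{r_0}^rPE=\mu[r,z]-\mu_{\min}\ge0 .$$
It is continuous, and it tends to infinity because $\mu[r,z]\ge r^{2m}$. Replace $r_0$ by the largest zero of $H$. We still have a minimizer, and now $G\equiv H/E>0$ on $(r_0,\infty)$. Since $P<0$ below $r_*$, we have $r_0\ge r_*>0$.

The first two equations of (7) hold by construction. For a compactly supported variation of $z$, exchanging the order of integration gives
$$\delta\mu=\int(H\,\delta k-E\,\delta P)\,\mathrm dr .$$
The vanishing of this variation is the weak form of the third equation. Because $H>0$, it makes $z'$ continuous, and iteration makes $z$ smooth. Together with (3), we have a smooth EM solution on $r>r_0$.

### 3.2 Asymptotic flatness

We use the following elementary fact twice. Suppose a vector function obeys $|y_{xx}|\le C(1+|y_x|^2)$, and the integral of $|y_x|^2$ over unit intervals tends to zero. Then $y_x\to0$. Indeed, $y_x$ varies by at most $C\delta+o(1)$ over an interval of length $\delta$, so it cannot be bounded away from zero along a sequence.

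Take $x=\ln r$. Finiteness of (15) implies that $u_x^2$ and $\min(u^2,1)$ are integrable at infinity, so $u\to0$. It then implies that $\phi/r$ and $(\phi/r)_x$ are square integrable, so $\phi/r\to0$. The second form of (15) gives $\dot r^2=G/r^{2m}\to1$.

By (7), the elementary fact applies to $y=(u,\phi/r)$. The solution thus converges to the flat equilibrium of Section 2.3. It obeys (13) with $\mu=\mu_{\min}$.

### 3.3 Extremality

Since $q>0$, equation (4) shows that for small $\eta>0$ the set of $z$ with $U(r,z)\ge-\eta$ for some $r\in[r_0,r_0+1]$ is compact. Let $C$ bound $|\partial_rP|$ for $z$ in this set and $r_0/2\le r\le r_0+1$. Enlarge $C$ so that $P/C\le r_0/2$ there.

Suppose that $P=P(r,z(r))>0$ at some $r\le r_0+1$. Form a competitor that equals $z$ outside $r$, is constant on $(r-P/C,\,r)$, and starts at $r-P/C$. Its mass is at most
$$\mu_{\min}+E(r)\Big(G(r)-\frac{P^2}{2C}\Big).$$
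Minimality therefore forces $P\le\sqrt{2CG}$ near $r_0$.

By (14), $G\le r^{2m}-r_0^{2m}$, so $G\to0$ at $r_0$. Integrating $G'\le P\le\sqrt{2CG}$ gives
$$G\le\tfrac12C(r-r_0)^2 .$$
Hence $r_0$ lies at $\ell=-\infty$. Moreover $N\to0$ and $\limsup U\le0$ there.

It remains to prove convergence to an equilibrium. The first equation of (7) can be written as
$$2d\,(\sqrt G)^{\cdot}=r^n(U-K).$$
Since $G\to0$ and $\limsup U\le0$, the integral of $K+|U|$ over unit intervals tends to zero as $\ell\to-\infty$. Every sufficiently distant unit interval thus contains a point where $U\ge-\eta$, and the oscillation of $z$ on it tends to zero. So $z$ is bounded.

Next, the source in the equation for $N$ is positive:
$$s\equiv U_J+U_Q+T=U_J+\frac{2m(U_Q+\phi^2/b^4)+\kappa}{d}>0.$$
Hence $r^d\dot N$ is increasing. As $N\to0$, this forces $\nu>0$. The same equation then gives $\dot\nu\le s-\nu^2$. Comparison with $\dot y=-y^2$ yields $\nu(\ell)\le1+\int_{\ell-1}^\ell s$, so $\nu$ is bounded. Now (5) gives $|\ddot z|\le C'(1+|\dot z|^2)$, and the fact of Section 3.2 gives $\dot z\to0$.

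Every limit point of $\mathbf x$ therefore lies on a complete bounded orbit with constant $a,b,\phi$. On this orbit $U=U_u=U_\phi=0$ and $\dot\nu=L^{-2}-\nu^2$. The only non-negative solution of the last equation that is bounded on all of $\mathbb R$ is $\nu=1/L$. The limit set is connected and there are at most three equilibria, so $\mathbf x$ converges to one of them.

The minimizer is thus an extremal black hole. Every other black hole of the form (1) with the same charges is a trial configuration, so none is lighter. This proves (A). For $\epsilon\ge\epsilon_c$ the horizon is necessarily that of branch II.

## 4 The exact small-charge family

### 4.1 Near-horizon exponents

On branch I we choose units with $b=1$ at the horizon. Then (9) gives $j$ and $q$ in terms of $\beta$, and $L^{-2}=2mn$. After the rescaling $\phi=\sqrt\beta\,\varphi$, the equations are analytic in $\beta$ at $\beta=0$.

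Define
$$B=\ln b,\qquad X=\ln(ab^{m-1}/\sqrt\alpha),\qquad Y=\ln(\varphi\, b^{m-1}).$$
The terms in (5) become
$$\frac{a^2}{b^4}=\frac{\alpha e^{2X}}{b^{2n}},\quad \frac{\phi^2}{b^4}=\frac{\beta e^{2Y}}{b^{2n}},\quad U_Q=\frac{2m\beta e^{-2X}}{b^{2n}},\quad U_J=\frac{2m(n-\beta\varphi)^2e^{-4X}}{\alpha b^4}.$$
Linearizing, with $\Box=\partial_\ell^2+L^{-1}\partial_\ell$, we find
$$\begin{aligned}
\tfrac14\Box X&=\Big(\alpha d+\frac{m^2\beta}d\Big)X+\frac{n^2\beta}dY,\\
\tfrac14\Box Y&=\Big((3m+1)\alpha+\frac{m(m-1)\beta}d\Big)X+\Big(mn-\frac{(m^2-1)\beta}d\Big)Y,\\
\tfrac14\Box B&=mnB-\alpha X-\beta Y+\frac{m\beta}d(X+Y).
\end{aligned}\tag{16}$$

On a mode $e^{\gamma\ell/L}\sim\rho^\gamma$, the operator $\frac14\Box$ acts as $mn\Gamma$, with $\Gamma=\frac12\gamma(\gamma+1)$. The $B$ equation gives $\gamma=1,-2$, and the perturbation of $\nu$ adds $\gamma=-2$.

The $(X,Y)$ matrix has trace $mn+n(1+4m\alpha)/d$ and determinant $mn^2(2\alpha-1)^2/d$. The remaining exponents are therefore $\gamma_\pm$ and $-1-\gamma_\pm$, where
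$$\boxed{\ \gamma_\pm=\frac{\sqrt{1+8\Gamma_\pm}-1}2,\qquad md\,\Gamma_\pm^2-(md+1+4m\alpha)\,\Gamma_\pm+(2\alpha-1)^2=0.\ } \tag{17}$$
The quadratic takes the value $-4\alpha\beta$ at $\Gamma=1$. Hence $0<\gamma_-<1<\gamma_+$ for all $\frac12<\alpha<n$. For small charge,
$$\gamma_-=1-\frac{8\beta}{3d}+O(\beta^2),\qquad \gamma_+=\frac{\sqrt{17+8/m}-1}2+O(\beta). \tag{18}$$
In $D=7$ the neutral limit of $\gamma_+$ is $1+\Delta_+$. This is the mode found in [1].

### 4.2 Matching the horizon to infinity

At $\beta=0$ the solution is the extremal MP metric with a test Maxwell field. In terms of $\xi=b^{-2}\in(0,1)$,
$$\frac{a^2}{b^2}=W\equiv1+m\xi^n,\qquad \dot b^2=f\equiv W-n\xi^m,\qquad N^2=\frac fW,\qquad\varphi=\xi^m. \tag{19}$$

By Section 4.1, the horizon equilibrium is hyperbolic for small $\beta$, with a three-dimensional unstable manifold. The constraint holds on this manifold, because $V^2\mathcal C$ is constant and $V\to0$ at the horizon.

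Fix a matching radius and consider the five-dimensional space of data $(G,u,u',\varphi,\varphi')$ there. Near (19), the solutions leaving the horizon form a two-dimensional submanifold, since translations of $\ell$ remove one parameter. The asymptotically flat solutions form a three-dimensional submanifold. Both depend analytically on $\beta$, and they meet at $\beta=0$. We show that they meet transversally.

A common tangent vector is a linearized solution about (19). At fixed $r$, its $\delta u$ and $\delta\varphi$ vanish at both ends, and its $\delta G$ vanishes at the horizon. Here we use that $u'$, $\varphi'$ and $G'$ are bounded near the horizon of (19).

At $\beta=0$ the metric equations decouple:
$$G'+2mru'^2G=P,\qquad 4m\big[G(ru')'+Pru'\big]+P_u=0.$$
Put $w=4mru'$. The linearization of the first equation is $[E(\delta G+wG\,\delta u)]'=0$, so $\delta G=-wG\,\delta u$. The second equation then gives
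$$4m\big[G(r\,\delta u')'+Pr\,\delta u'\big]+\big(P_{uu}+2wP_u+w^2P\big)\delta u=0. \tag{20}$$
The three terms of $P$ are proportional to $e^{2u}$, $e^{4nu}$ and $e^{-4mu}$. On (19) we have $b^2U_J=2mn^3\xi^d/W^2$ and
$$(w+2,\ w+4n,\ w-4m)=\frac{2d}{d+m^2\xi^n}\,\big(1-m^2\xi^n,\ 2n,\ -2mW\big).$$
The coefficient of $\delta u$ in (20) is consequently a positive multiple of
$$(1-m^2\xi^n)^2-2nW-2m^2n^2\xi^d .$$
This is negative, since $(1-m^2\xi^n)^2\le1+m^4\xi^d$. So $\delta u$ can have neither a positive maximum nor a negative minimum, and $\delta u=\delta G=0$. The remaining equation, $(V\delta\dot\varphi/a^2)^{\cdot}=4mV\delta\varphi/b^4$, gives $\delta\varphi=0$ in the same way.

The intersection is therefore transversal. The analytic implicit function theorem gives a locally unique extremal black hole for every small $\beta\ge0$, with matching data analytic in $\beta$. The falloffs (13) are uniform in $\beta$, so $\mu$ is analytic as well.

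### 4.3 The horizon singularity

An allowed exponent matters only if its mode is excited. Let $(-\theta,1)$ be the left eigenvector of the $(X,Y)$ matrix that belongs to $\gamma_-$. It is analytic in $\beta$, with $\theta(0)=(3m+1)/n$.

Uniformly for small $\beta$, the solution approaches the equilibrium as $O(e^{3\ell/4L})$. Thus $\Xi=Y-\theta X$ obeys
$$L^2\ddot\Xi+L\dot\Xi-\gamma_-(\gamma_-+1)\,\Xi=O(e^{3\ell/2L}).$$
Integrating once shows that the limit
$$c(\beta)=\lim_{\ell\to-\infty}e^{-\gamma_-\ell/L}\big(L\dot\Xi+(1+\gamma_-)\Xi\big)$$
exists uniformly in $\beta$. It is therefore continuous.

On (19) we have $X=O(B^2)$, $Y=-nB$ and $B\simeq B_1e^{\ell/L}$ with $B_1>0$. So $c(0)=-3nB_1\neq0$, and the $\gamma_-$ mode is present for all small $\beta$.

For $\beta>0$ this is the slowest mode, and it dominates near the horizon. It also has a nonzero Maxwell component. To see this, note that (16) gives $\frac14\Box\,\delta\varphi=mn\,\delta\varphi+4m\alpha X$. If $\delta\varphi$ vanished, then $X$, $Y$ and $B$ would vanish in turn.

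In (12), $\partial_\rho$ is tangent to affinely parametrized null geodesics. The Einstein equation gives
$$R_{\rho\rho}=\frac{(\partial_\rho\phi)^2}{2a^2}\ \sim\ \text{const}\times\rho^{-2(1-\gamma_-)}\to\infty . \tag{21}$$
The metric is therefore continuous on the horizon but has no $C^2$ extension across it. This completes the proof of (B).

Since $\gamma_-$ is a non-constant analytic function of $\beta$, it is irrational for all but countably many charges. The leading non-analytic term is thus $\rho^{\gamma_-}$ rather than $\rho^{\gamma_+}$, and it appears in the Maxwell field. An expansion in the charge sees this term only through logarithms, because $\gamma_-\to1$ as $Q\to0$.

## 5 Corrections to the thermodynamic quantities

The family of Section 4 has horizon radius exactly $r_*$. Its entropy is $S=2\pi J/(n\sqrt m)$, which is the charge-independent relation of [6].

The mass is not fixed by the horizon. However, stationarity of the action determines it to a higher order than the solution itself, an idea used for higher-derivative corrections in [14]. We use it to reach order $Q^6$ without the fourth-order metric.

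### 5.1 The solution to third order

Order by order in $\beta$, we may use $\xi=b^{-2}$ as the coordinate. Let $g$ be the $2\times2$ metric in the basis $(\mathrm dt,\sigma)$, let $A=(\Psi,\phi)$, and write
$$g=\mathrm{diag}(-1,\xi^{-1})+\xi^mh,\qquad \Delta=-\det g,\qquad \mathrm d\ell=\mathcal N\,b\,\mathrm db/\sqrt\Delta .$$
At the horizon $h=h_H(\omega_H)$, where
$$h_H(\omega)=\begin{pmatrix}1+\alpha\omega^2&\alpha\omega\\ \alpha\omega&\alpha-1\end{pmatrix}.$$
In these variables the second-order solution of [5,1] is $\mathcal N=1$ and
$$\begin{gathered}\bar h=h_H(\bar\omega)+\frac md(1-\xi^m)\,p\otimes p,\qquad \bar A=\xi^mp,\\ p=\sqrt\beta\,\big(\sqrt{\alpha/m},\,1\big),\qquad \bar\omega=\sqrt{m/\alpha}\,(1-\beta/d).\end{gathered} \tag{22}$$
(The correction to $a^2/b^2$ is printed with the opposite sign in [1]. The sign here is the one required by (9) and by the entropy given there.)

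The difference between (22) and the Taylor expansion of the exact family solves the homogeneous problem of Section 4.2, so it vanishes at this order. Thus $h=\bar h+O(\beta^2)$ and $\mathcal N=1+O(\beta^2)$.

The third-order Maxwell field was first obtained in [5]. We write it as
$$A=\bar A+\beta^{3/2}\big(\sqrt{n/m}\,\tau,\ \chi\big)+O(\beta^{5/2}).$$
Appendix A shows that
$$\tau=\frac{mn}{d^2}(1-\xi^m)\,I,\qquad \chi=\frac n{d^2}\Big[\frac{m(1-\xi^n)}\xi\,I-2\xi^m\Big],\qquad I(\xi)=\int_0^\xi\frac{x^{2m}\,\mathrm dx}{f(x)}. \tag{23}$$
Near the horizon $\chi$ contains the term $\frac{4n}{3d}(1-\xi)\ln(1-\xi)$. Expanding $Y\simeq-\frac n2(1-\xi)^{\gamma_-}$ with (18) gives the same coefficient, which is an independent check of (17).

### 5.2 The mass to sixth order

The calculation in Appendix A gives
$$\mu=n-\frac{m-1}d\beta-\frac{n^2}{d^3}\beta^2-\frac{mn}{d^5}(d+\Lambda_m)\beta^3+O(\beta^4), \tag{24}$$
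where
$$\Lambda_m=m\int_0^1\frac{\xi^{2m}(1-\xi^n)^2}{1-n\xi^m+m\xi^n}\,\mathrm d\xi-\frac1{3m+2}. \tag{25}$$
From (9) and (10), $M/M_0=(\mu/n)(1-\beta/n)^{-m/d}$. Inverting (11) gives $\beta/(nd)=\epsilon+\epsilon^2+(m+2)\epsilon^3+O(\epsilon^4)$. We arrive at
$$\boxed{\ \frac M{M_0}=1+\epsilon+\frac{mn}{2d}\,\epsilon^2+mn\Big(\frac{4m+5}{6d}-\frac{n^2\Lambda_m}{d^2}\Big)\epsilon^3+O(\epsilon^4).\ } \tag{26}$$
By Section 4.2 the full series has a nonzero radius of convergence. This proves (C).

The first two integrals are $\Lambda_1=\frac56$ and $\Lambda_2=\frac{1817}{2240}+\frac9{256}\ln3$. They give
$$\begin{aligned}
D=5:&\quad M/M_0=1+\epsilon+\tfrac13\epsilon^2+\tfrac7{27}\epsilon^3+\cdots,\\
D=7:&\quad M/M_0=1+\epsilon+\tfrac35\epsilon^2+\Big(\tfrac{23741}{28000}-\tfrac{243}{3200}\ln3\Big)\epsilon^3+\cdots .
\end{aligned}$$

In the $D=7$ notation of [1], $\epsilon=\eta_2Q^2J^{-8/5}$. We therefore obtain
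$$\eta_4=\frac35\eta_2^2=\frac{12\cdot3^{4/5}}{125\,\pi^{8/5}},$$
which is the value conjectured there. This quartic term can also be extracted from the third-order horizon potential of [5] by the first law. We are not aware of an earlier computation of the sixth-order term. It shows that the rational pattern seen in $D=7$ ends at order $Q^4$.

## 6 Conclusions

We have proved that EM gravity in every odd $D\ge5$ admits asymptotically flat extremal black holes with equal angular momenta, for all nonzero $J$ and $Q$. For small charge we constructed an exact family, determined its near-horizon exponents, and proved that its horizon is singular. We also obtained its mass through order $Q^6$.

Some questions remain open. For $0<\epsilon<\epsilon_c$, the argument of Section 3 does not decide which of the three horizons the minimizer has. We have also not proved that the minimizer coincides at small charge with the family of Section 4. Results (B) and (C) do not depend on either point. The numerical solutions of [6] suggest that the minimizer follows branch I from $\alpha=n$ to $\alpha=\frac12$, where (17) gives $\gamma_-=0$.

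Finally, our proof that the $\gamma_-$ mode is excited covers only sufficiently small charge, and we have not computed the amplitude of the subleading $\gamma_+$ mode.

## Appendix A: Evaluation of the mass

All identities in this appendix are between Taylor series in $\beta$. By Cauchy's estimate and the uniform decay stated in Section 2.3, each Taylor coefficient of $\mathbf x$ approaches its horizon value as $O(\rho^{1-\eta})$ for every $\eta>0$. In the coordinate $\xi$, the coefficients of $h$ and $A$ are then continuous at $\xi=1$. Those of $\mathcal N$, $\partial_\xi h$ and $\partial_\xi A$ are $O((1-\xi)^{-\eta})$. Together with (13), this justifies the integrations by parts below.

### A.1 An integral formula

Let $\mathcal D=\xi\partial_\xi$ and $\langle x,y\rangle=x_{tt}y_{\sigma\sigma}+x_{\sigma\sigma}y_{tt}-2x_{t\sigma}y_{t\sigma}$. The Lagrangian (2) becomes $\mathcal L\,\mathrm d\ell=(\mathcal T/\mathcal N+\mathcal N\mathcal V)\,|\mathrm d\xi|$, with
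$$\begin{aligned}\mathcal T&=\xi^{-m}\big[-\det\mathcal Dg-2m\mathcal D\Delta+m(2m-1)\Delta+\langle g,\mathcal DA\otimes\mathcal DA\rangle\big],\\ \mathcal V&=m\xi^{-m}\big[2n/\xi-g_{\sigma\sigma}-\phi^2\big].\end{aligned}$$
The constraint is $\mathcal T=\mathcal N^2\mathcal V$. On the solution the integrand is therefore
$$\mathcal T+\mathcal V-(\mathcal N-1)^2\mathcal V=\mathcal T+\mathcal V+O(\beta^4).$$
Expressing $g$ through $h$ gives the identity
$$\mathcal T+\mathcal V=\partial_\xi\big[h_{tt}-2n\xi^{-m}-2m\xi^{1-m}\Delta-m\xi^n\det h\big]-\xi^m\det\mathcal Dh+\mathcal L_A, \tag{27}$$
where $\mathcal L_A=\xi^{-m}\big[\langle g,\mathcal DA\otimes\mathcal DA\rangle-m\phi^2\big]$.

On the other hand, (3), (6) and $\Box\ln r=U/d$ show that on a solution
$$\mathcal L=\big[2N(r^d)^{\cdot}-j\omega-q(\Psi-\omega\phi)\big]^{\cdot}.$$
Its integral from the horizon out to a small value $\xi_0$ is
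$$2d\,(\xi_0^{-m}-\mu)+j\omega_H+q\Phi_H+o(1),\qquad \Phi_H=(\Psi-\omega\phi)_H .$$
We equate this to the integral of (27), using $h_{tt}(0)=\mu$ and $h(1)=h_H(\omega_H)$. The result is
$$(D-2)\mu=n+m\alpha-n\alpha\omega_H^2+j\omega_H+q\Phi_H+\int_0^1\big(\xi^m\det\mathcal Dh-\mathcal L_A\big)\mathrm d\xi+O(\beta^4). \tag{28}$$

### A.2 The metric contribution

First evaluate the right side of (28) on (22). There $\det\mathcal D\bar h=0$, and
$$\begin{gathered}-n\alpha\bar\omega^2+j\bar\omega=mn\Big(1-\frac{\beta^2}{d^2}\Big),\qquad q\Phi_H=2\beta\Big(1-\frac{n\beta}d\Big),\\ \int_0^1\mathcal L_A\,\mathrm d\xi=\beta-\beta^2-\frac{m\beta^2}{d^2}+\frac{mn^2\beta^3}{d^3}.\end{gathered}$$
The total is
$$nd-(m-1)\beta-\frac{n^2}{d^2}\beta^2-\frac{mn^2}{d^3}\beta^3. \tag{29}$$

Next include $\delta h=h-\bar h=O(\beta^2)$. Up to $O(\beta^4)$, it changes the integrand of (28) by the total derivative $-\frac{m^2}d\partial_\xi\big(\xi^d\langle p\otimes p,\delta h\rangle\big)$. Its net effect is $\omega_H-\bar\omega=O(\beta^2)$ multiplied by
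$$-2n\alpha\bar\omega+j-q\sqrt\beta+\frac{2m^2\alpha}d(p_tp_\sigma-\beta\bar\omega)=O(\beta^2).$$
So the fourth-order metric does not contribute below order $\beta^4$.

### A.3 The Maxwell contribution

From here on a prime denotes $\partial_\xi$. The correction $A-\bar A$ has $\tau(0)=\chi(0)=\chi(1)=0$. It adds $\beta^3Z$ to (28), where
$$Z=\int_0^1\Big\{\frac{2\xi^n}d\big[n^2\tau'-(n^2-1)\chi'\big]-\frac nm\xi^{1-m}W\Big(\tau'-\frac{m\xi^n\chi'}W\Big)^2+\frac{\xi^{2-m}f}W\chi'^2+\frac{m\chi^2}{\xi^m}\Big\}\mathrm d\xi .$$
The third-order Maxwell equations at fixed $q$ are the stationarity conditions of $Z$:
$$\tau'-\frac{m\xi^n\chi'}W=\frac{mn\,\xi^{2m}}{Wd},\qquad \Big[\frac{\xi^{2-m}f}W\chi'+\frac{\xi^n}d\Big(1-\frac{n^2}W\Big)\Big]'=\frac{m\chi}{\xi^m}.$$

The functions (23) satisfy the first equation because $m\xi^m(1-\xi^n)+f=W(1-\xi^m)$. In the second equation the square bracket equals
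$$\frac{mn}{d^2}\Big(\frac{\xi^n}n-2\xi-\xi^{-m}fI\Big),$$
whose derivative is $m\chi/\xi^m$. The condition $\chi(1)=0$ follows from $I\simeq2/[mn(1-\xi)]$. The solution is unique by the maximum principle of Section 4.2.

At its stationary point, $Z$ equals half of its linear term:
$$Z=\frac1d\int_0^1\xi^n\big[n^2\tau-(n^2-1)\chi\big]'\,\mathrm d\xi .$$
Integrating by parts twice, with $\tau(1)=2m/d^2$, gives
$$Z=\frac{mn^2}{d^3}\Big[2-\frac{2(m+2)}d+\int_0^1\frac{\mathcal R\,\xi^{2m}}f\,\mathrm d\xi\Big],\qquad \mathcal R=n\xi^n-(m+2)\xi^m+\frac{2n-\xi^d}d .$$
Finally, the identity $nd\,\mathcal R=\big(\xi^n+(m+2)d\big)f-m(1-\xi^n)^2$ reduces this to
$$Z=\frac{mn}{d^4}\,(md-\Lambda_m).$$
Adding $\beta^3Z$ to (29) and dividing by $d$ gives (24).
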